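\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\al}{\alpha}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A rank formula for hypercomplex almost abelian Lie algebras}
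\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Andrada and Barberis, of the nilpotent almost abelian Lie algebras carrying a hypercomplex structure. It rests on one formula for the ranks of the powers of the defining matrix, and it uses no result beyond the real Jordan form. We deduce that the existence of a hypercomplex structure on such an algebra is decided by the dimensions modulo $4$ of its lower central series. Finally, we apply the same formula to the non-nilpotent case in every dimension and recover the $12$-dimensional classification.
\end{abstract}

\maketitle

\section{Introduction}

Almost abelian Lie groups are a convenient testing ground for left invariant geometry. Their Lie algebras have the form $\g_A=\R e_0\ltimes_A\R^d$, so that questions about a geometric structure become questions about the single matrix $A$. Complex structures on these algebras were characterized in \cite{LRV}, and general torsion-free structures were studied in \cite{Fr2}; see \cite{MM} for recent work on special Hermitian metrics.

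We are concerned with hypercomplex structures, that is, triples of complex structures which multiply like the quaternion units. Left invariant examples are known on compact Lie groups \cite{Joy} and on nilpotent ones, where the $8$-dimensional case was settled by Dotti and Fino \cite{DF}. In the almost abelian setting, Andrada and Barberis \cite{AB1} showed that $A$ is built from a real number $\mu$, a vector $v$ and a quaternionic linear map $B$. In \cite{AB2} they classified the nilpotent algebras of this kind in all dimensions, as well as all those of dimension $12$.

The proof of the nilpotent classification \cite[Theorem 4.5]{AB2} puts $B$ in quaternionic Jordan form, moves $v$ into a complement of $\im B$, and splits this complement according to the sizes of the blocks. It then computes $\dim\ker A^k$ in three cases, each with several ranges of $k$. For complex structures there is a similar case analysis by Arroyo, Barberis, Diaz, Godoy and Hern\'andez \cite[\S3.1]{ABDGH}. Building on it, Andrada, Arroyo, Barberis, Rollenske and Wehler \cite[\S3.2]{AABRW} found a shorter route to the normal form, in which $v$ is modified so as to start a Jordan chain, and proved that the complex structure is unique.

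In this article we prove the nilpotent classification (Theorem \ref{thm:main}) without normalizing $B$ or $v$ and without the case analysis. The argument is that
\[
\rk A^k-\rk B^k,\qquad k=0,1,2,\dots,
\]
is a sequence of the form $3,\dots,3,0,0,\dots$ (Lemma \ref{lem:rank}). Its second differences give the Jordan form of $A$. Since $\rk B^k$ is a multiple of $4$, division of $\rk A^k$ by $4$ recovers both $\rk B^k$ and the place where the sequence drops, and this separates the isomorphism classes. We also include a proof of the characterization from \cite{AB1}, so that the classification depends on no earlier result about these algebras.

The ingredients have precedents. The rank of the powers of a matrix bordered by one column is computed in \cite[\S3.1]{ABDGH}, where it serves to change $v$ modulo $\im B$ before the cases are treated. Congruences modulo $4$, and a two-valued formula for $\dim\ker A^k-\dim\ker B^k$, appear in \cite[\S3]{AB2}. The threshold there is the first power of $B$ that annihilates $v$, which agrees with ours only for suitably normalized $v$. Lemma \ref{lem:rank} is also a quaternionic relative of the classical fact that restricting a nilpotent map to an invariant hyperplane removes one box from its Young diagram (see, for instance, \cite{Spa}). Our contribution is to use a threshold which is valid for every $v$, and to observe that the whole classification then follows from the rank formula alone.

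Lastly, in \S\ref{sec:general} we drop the nilpotency assumption. We obtain a complete invariant in every dimension (Theorem \ref{thm:general}) and read off the $12$-dimensional list. The results of \cite{AB2} on lattices and solvmanifolds are not considered here.

\section{Preliminaries}

\subsection{Hypercomplex structures}
A \emph{quaternionic structure} on a real vector space $V$ consists of endomorphisms $J_1,J_2,J_3$ with $J_\al^2=-I$ and $J_1J_2=-J_2J_1=J_3$. It makes $V$ a vector space over $\HH$, so $4$ divides $\dim V$. As $\HH$ is a division algebra, $J_1w,J_2w,J_3w$ are linearly independent over $\R$ whenever $w\neq0$. We give $\R^{4q}=\HH^q$ the structure defined by left multiplication by $i,j,k$, and write $\gl(q,\HH)$ for the real matrices commuting with it. If $B\in\gl(q,\HH)$, then $\im B^k$ is invariant under each $J_\al$. Hence $\R^{4q}/\im B^k$ inherits a quaternionic structure, and
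\begin{equation}\label{eq:four}
\rk B^k\equiv0\pmod 4,\qquad k\geq0 .
\end{equation}
All ranks and dimensions are real.

A \emph{hypercomplex structure} on a Lie algebra is a quaternionic structure for which the three Nijenhuis tensors
\[
N_\al(x,y)=[x,y]+J_\al\big([J_\al x,y]+[x,J_\al y]\big)-[J_\al x,J_\al y]
\]
vanish. Each $N_\al$ is skew-symmetric and satisfies $N_\al(J_\al x,y)=-J_\al N_\al(x,y)$.

\subsection{Jordan blocks and almost abelian Lie algebras}
Let $j_m$ be the nilpotent $m\times m$ Jordan block with ones below the diagonal. For a real square matrix $M$, let $\nu_k(M)$ be the number of blocks $j_k$ in its Jordan form. From $\rk j_m^k=\max\{m-k,0\}$ one gets the usual formula
\begin{equation}\label{eq:nu}
\nu_k(M)=\rk M^{k-1}-2\rk M^k+\rk M^{k+1},\qquad k\geq1 .
\end{equation}

For $M\in\gl(d,\R)$, let $\g_M=\R e_0\ltimes_M\R^d$ be the Lie algebra in which $\R^d$ is an abelian ideal and $[e_0,x]=Mx$ for $x\in\R^d$. Lie algebras of this form are called \emph{almost abelian}. Conjugate matrices define isomorphic algebras. The lower central series $\g^1=[\g,\g]$, $\g^{k+1}=[\g,\g^k]$ of $\g=\g_M$ is
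\begin{equation}\label{eq:lcs}
\g^k=\im M^k,\qquad k\geq1 .
\end{equation}
Thus the ranks of the powers of $M$ are invariants of $\g_M$. Moreover, $\g_M$ is nilpotent exactly when $M$ is, and then its step is the size of the largest Jordan block of $M$.

\section{The defining matrix and the ranks of its powers}

Put $\h=\R^{4n-4}$. Given $\mu\in\R$, $v\in\h$ and $B\in\gl(n-1,\HH)$, let $A=A(\mu,v,B)$ be the endomorphism of $\R^{4n-1}=\spn\{e_1,e_2,e_3\}\oplus\h$ defined by
\begin{equation}\label{eq:A}
Ae_\al=\mu e_\al+J_\al v\quad(\al=1,2,3),\qquad A|_\h=B .
\end{equation}
The following characterization is \cite[Theorem 3.2]{AB1}; see also \cite{Fr2}. We prove it for completeness.

\begin{proposition}\label{prop:structure}
An almost abelian Lie algebra $\g$ of dimension $4n$ has a hypercomplex structure if and only if it is isomorphic to $\g_A$ for some $A=A(\mu,v,B)$.
\end{proposition}

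\begin{proof}
Let $\uu$ be an abelian ideal of codimension one and let $\{J_\al\}$ be any quaternionic structure on $\g$. Choose an inner product making the $J_\al$ skew-symmetric, and a vector $e_0\neq0$ orthogonal to $\uu$. Set $e_\al=J_\al e_0\in\uu$ and $A=\ad_{e_0}|_\uu$. Then
\[
\h:=\{e_0,e_1,e_2,e_3\}^\perp=\{x\in\uu: J_1x,J_2x,J_3x\in\uu\}
\]
is a quaternionic subspace, which we identify with $\HH^{n-1}$. The subspace $\uu_\al=\{e_0,e_\al\}^\perp$ is $J_\al$-invariant and abelian, so $N_\al$ vanishes on $\uu_\al\times\uu_\al$. For $x\in\uu_\al$ we have $N_\al(e_0,x)=Ax+J_\al AJ_\al x$. By the symmetries of $N_\al$, the structure is therefore hypercomplex if and only if
\begin{equation}\label{eq:int}
AJ_\al x=J_\al Ax\qquad\text{for all }x\in\uu_\al,\quad\al=1,2,3 .
\end{equation}

Assume \eqref{eq:int}. For $x\in\h$ each $J_\al Ax=AJ_\al x$ lies in $\uu$, so $Ax\in\h$. Hence $B=A|_\h$ belongs to $\gl(n-1,\HH)$. Define $w\in\g$ by $Ae_1=J_1w$. Since $e_2=J_3e_1$ and $e_3=J_1e_2$, \eqref{eq:int} gives $Ae_2=J_2w$ and $Ae_3=J_3w$. These three vectors are orthogonal to $e_0$, so $w$ is orthogonal to $e_1,e_2,e_3$. Thus $w=\mu e_0+v$ with $v\in\h$, which is \eqref{eq:A}.

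Conversely, given \eqref{eq:A}, extend the quaternionic structure of $\h$ to $\g_A=\HH\oplus\h$ by identifying $e_0,e_1,e_2,e_3$ with $1,i,j,k$. Then $A$ is the restriction of the $\HH$-linear map that sends $e_0$ to $\mu e_0+v$ and equals $B$ on $\h$. Hence \eqref{eq:int} holds.
\end{proof}

For $v\in\h$ and $B\in\gl(n-1,\HH)$ we define
\[
\kappa(v,B)=\min\{k\geq0: B^kv\in\im B^{k+1}\}.
\]
The minimum exists because the subspaces $\im B^k$ eventually stabilize. Applying $B$, we see that the condition $B^kv\in\im B^{k+1}$ continues to hold for all $k\geq\kappa(v,B)$.

\begin{lemma}\label{lem:rank}
Let $A=A(0,v,B)$ and $\kappa=\kappa(v,B)$.
\begin{enumerate}
\item[(i)] $\rk A^k=\rk B^k+3$ for $0\leq k\leq\kappa$, and $\rk A^k=\rk B^k$ for $k>\kappa$.
\item[(ii)] $\nu_k(A)=\nu_k(B)+3\delta_{k,\kappa+1}-3\delta_{k,\kappa}$ for all $k\geq1$, where $\delta$ is the Kronecker delta.
\item[(iii)] As $v$ varies, the values taken by $\kappa$ are $0$ and the integers $m\geq1$ with $\nu_m(B)>0$.
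\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $k=0$. For $k\geq1$ we have $A^ke_\al=J_\al B^{k-1}v$. So $\im A^k/\im B^k$ is spanned by $J_1w,J_2w,J_3w$, where $w$ is the class of $B^{k-1}v$ in the quaternionic space $\h/\im B^k$. The span has dimension $3$ unless $w=0$, and $w=0$ means $k>\kappa$.

(ii) Substitute (i) in \eqref{eq:nu}.

(iii) If $\kappa\geq1$, then $\nu_\kappa(B)=\nu_\kappa(A)+3>0$ by (ii). Conversely, $v=0$ gives $\kappa=0$, and the first vector $v$ of the chain $v,Bv,\dots,B^{m-1}v$ of a Jordan block $j_m$ of $B$ gives $\kappa=m$.
\end{proof}

\section{The nilpotent classification}

By Proposition \ref{prop:structure}, the nilpotent hypercomplex almost abelian Lie algebras of dimension $4n$, $n\geq2$, are the algebras $\g_A$ with $A=A(0,v,B)$ and $B$ nilpotent. We first describe the models of \cite{AB2}.

Let $\J_m\in\gl(m,\HH)$ be obtained from $j_m$ by replacing each entry $a$ with $aI_4$. It moves the standard basis along four chains of length $m$, so it is conjugate to $j_m^{\oplus4}$. For $m\geq0$, let $K_m$ be $\J_{m+1}$ with its first row and column deleted. This removes the first vector of one chain, so
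\begin{equation}\label{eq:K}
K_m\ \text{ is conjugate to }\ j_{m+1}^{\oplus3}\oplus j_m .
\end{equation}
Here $j_0$ is the empty matrix, and $K_0$ is the zero matrix $0_3$.

Let $B\in\gl(n-1,\HH)$ be nilpotent. By \eqref{eq:four} and \eqref{eq:nu}, every $\nu_k(B)$ is divisible by $4$. Hence $B$ is conjugate in $\gl(4n-4,\R)$ to exactly one matrix
\[
\widetilde B=\J_{m_1}^{\oplus p_1}\oplus\dots\oplus\J_{m_r}^{\oplus p_r}\oplus\J_1^{\oplus s},\qquad m_1>\dots>m_r\geq2,\quad p_i>0,\quad r,s\geq0 .
\]
We write $\Sigma(B)=(r,m_1,\dots,m_r,p_1,\dots,p_r,s)$. Since $\J_m$ is the real matrix of the nilpotent quaternionic Jordan block of size $m$, this is the tuple attached to $B$ in \cite{AB2}. Put $m_0=0$ and, if $s>0$, put $m_{r+1}=1$. The models are the following matrices of size $4n-1$:
\begin{itemize}
\item $A_0=K_0\oplus\widetilde B$;
\item $A_\ell$, for $1\leq\ell\leq r+1-\delta_{s,0}$, is $\widetilde B$ with its first summand $\J_{m_\ell}$ replaced by $K_{m_\ell}$;
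\item $N=K_1\oplus0_{4n-8}$.
\end{itemize}
By \eqref{eq:K}, for every $0\leq\ell\leq r+1-\delta_{s,0}$ we have
\begin{equation}\label{eq:models}
\nu_k(A_\ell)=\nu_k(B)+3\delta_{k,m_\ell+1}-3\delta_{k,m_\ell},\qquad k\geq1 .
\end{equation}

We can now prove \cite[Theorem 4.5]{AB2}. In (i) we make explicit the convention, used there, that $\g_A$ is not abelian.

\begin{theorem}\label{thm:main}
Let $B\in\gl(n-1,\HH)$ be nilpotent, $v\in\R^{4n-4}$ and $A=A(0,v,B)$.
\begin{enumerate}
\item[(i)] If $B=0$ and $v\neq0$, then $\g_A$ is isomorphic to $\g_N$, which is $2$-step nilpotent.
\item[(ii)] If $B\neq0$, then $\g_A$ is isomorphic to $\g_{A_\ell}$ for exactly one $\ell$ with $0\leq\ell\leq r+1-\delta_{s,0}$, namely the one with $m_\ell=\kappa(v,B)$. Each $\ell$ occurs for some $v$. The step of $\g_{A_\ell}$ is $m_1+1$ for $\ell=1$, and $m_1$ otherwise.
\end{enumerate}
No two of $\g_N$ and the algebras $\g_{A_\ell}$ in {\rm(ii)} are isomorphic, even when $\Sigma(B)$ is allowed to vary.
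\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}(iii), the values of $\kappa=\kappa(v,B)$ are precisely the distinct integers $m_\ell$. If $\kappa=m_\ell$, then Lemma \ref{lem:rank}(ii) and \eqref{eq:models} show that the nilpotent matrices $A$ and $A_\ell$ have the same Jordan form, so $\g_A\cong\g_{A_\ell}$. In (i) we have $r=0$, $\kappa=1$ and $A_\ell=N$, whose largest block has size $2$. In (ii) the largest block of $A_\ell$ has size $\max\{m_1,m_\ell+1\}$. This gives the steps.

It remains to show that $\g_A$ determines $\Sigma(B)$ and $\kappa$. By \eqref{eq:lcs} it determines each $\rk A^k$. By \eqref{eq:four} and Lemma \ref{lem:rank}(i),
\begin{equation}\label{eq:recover}
\rk B^k=4\big\lfloor\tfrac14\rk A^k\big\rfloor,\qquad \kappa=\max\{k\geq0:4\nmid\rk A^k\},
\end{equation}
and the ranks of the powers of $B$ give $\Sigma(B)$ through \eqref{eq:nu}.
\end{proof}

We record two consequences. Let $P(k)$ denote the number of partitions of $k$.

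\begin{corollary}\label{cor:count}
Up to isomorphism, there are $P(1)+\dots+P(n-1)$ non-abelian nilpotent hypercomplex almost abelian Lie algebras of dimension $4n$. Their step is at most $n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the classes, including the abelian one, correspond to pairs formed by a partition of $n-1$ and an integer $\kappa$ which is $0$ or one of its parts. Deleting a part equal to $\kappa$, if $\kappa>0$, leaves an arbitrary partition of $n-1-\kappa$. So there are $P(0)+\dots+P(n-1)$ pairs, and one of them is the abelian algebra. No block of $A$ has size greater than $n$, by Lemma \ref{lem:rank}(ii).
\end{proof}

In dimensions $8$, $12$ and $16$ this gives $1$, $3$ and $6$ algebras, in agreement with \cite{AB1,AB2}. The next criterion replaces the three alternatives of \cite[Theorem 4.13]{AB2}, which correspond to $\kappa=1$, $\kappa=0$ and $\kappa\geq2$.

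\begin{corollary}\label{cor:lcs}
A nilpotent almost abelian Lie algebra $\g$ of dimension $4n$ has a hypercomplex structure if and only if, for some $\kappa\geq0$,
\[
\dim\g^k\equiv3\pmod4\ \text{ for }1\leq k\leq\kappa,\qquad \dim\g^k\equiv0\pmod4\ \text{ for }k>\kappa .
\]
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{prop:structure}, Lemma \ref{lem:rank}(i), \eqref{eq:four} and \eqref{eq:lcs}. Conversely, write $\g=\g_M$ and note that $\rk M^0\equiv3\pmod 4$. By \eqref{eq:nu}, the integers
\[
b_k=\nu_k(M)-3\delta_{k,\kappa+1}+3\delta_{k,\kappa},\qquad k\geq1,
\]
are multiples of $4$. They are at least $-3$, hence non-negative, and $\sum_k kb_k=4n-4$. Take $B=\bigoplus_k\J_k^{\oplus b_k/4}$. Either $\kappa=0$ or $b_\kappa>0$, so Lemma \ref{lem:rank} provides $v$ such that $A(0,v,B)$ is conjugate to $M$.
\end{proof}

\begin{remark}
For complex structures the defining matrix has a single vector $e_1$ in place of $e_1,e_2,e_3$, and $B$ is complex linear \cite[Lemma 6.1]{LRV}. The proofs of Lemma \ref{lem:rank} and Theorem \ref{thm:main} then apply with $1$ in place of $3$ and $2$ in place of $4$. They give the corresponding nilpotent classification of \cite[Appendix A]{AB2} and \cite{ABDGH}.
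\end{remark}

\section{The general case and dimension 12}\label{sec:general}

In this section we use two published results. By \cite[Proposition 1]{Fr1}, $\g_M\cong\g_{M'}$ if and only if $M'$ is conjugate to $tM$ for some real $t\neq0$. By \cite[Theorem 5.5.3]{Rod}, every square quaternionic matrix is similar over $\HH$ to a direct sum of Jordan blocks whose eigenvalues are complex numbers with non-negative imaginary part. The second result is needed only for the explicit list.

To $A=A(\mu,v,B)$ we attach the integer $\kappa=\kappa(v,B-\mu I)$. Lemma \ref{lem:rank} applies to $A-\mu I=A(0,v,B-\mu I)$. In particular, the possible values of $\kappa$ are $0$ and the sizes of the Jordan blocks of $B$ with eigenvalue $\mu$.

\begin{theorem}\label{thm:general}
Let $A=A(\mu,v,B)$ and $A'=A(\mu',v',B')$ have the same size, and let $\kappa,\kappa'$ be the attached integers. Then $\g_A\cong\g_{A'}$ if and only if $\kappa'=\kappa$ and there is a real $t\neq0$ such that $\mu'=t\mu$ and $B'$ is conjugate to $tB$ in $\gl(4n-4,\R)$.
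\end{theorem}

\begin{proof}
The matrix $tA=A(t\mu,tv,tB)$ has the same $\kappa$ as $A$. So it suffices to show that the Jordan form of $A$ determines, and is determined by, $\mu$, $\kappa$ and the Jordan form of $B$.

The real eigenvalues of $B$ have multiplicity divisible by $4$, so $\mu$ is the only real eigenvalue of $A$ of odd multiplicity. Since $A$ acts on $\R^{4n-1}/\h$ as $\mu I$, the matrices $A$ and $B$ have the same Jordan blocks for each complex eigenvalue other than $\mu$. For the eigenvalue $\mu$, apply Lemma \ref{lem:rank}(i) and \eqref{eq:recover} to $A-\mu I$. Neither of these requires $B-\mu I$ to be nilpotent.
\end{proof}

We now take $n=3$. The quaternionic Jordan form of $B$ is either $\diag(\lambda_1,\lambda_2)$ or a block $T(\lambda)=\lambda I+j_2$. In the table below $b,d>0$, all parameters are real, and $(*)$ stands for the condition ``$a>0$, or $a=0$ and $c\geq0$''. The names are those of \cite[Theorems 5.1 and 5.3]{AB2}.

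\begin{corollary}\label{cor:12}
Every non-abelian hypercomplex almost abelian Lie algebra of dimension $12$ is isomorphic to exactly one of the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|l}
B&\kappa&\mu=0&\mu=1\\ \hline
\diag(a+ib,\,c+id),\ b<d&0&\s_1^{a,c,d}:\ b=1,\ (*)&\s_3^{a,b,c,d}\\
\diag(a+ib,\,c+ib)&0&\s_2^{a,c}:\ b=1,\ |a|\leq c&\s_4^{a,b,c}:\ a\leq c\\
\diag(a,\,c+id)&0&\s_5^{a,c}:\ d=1,\ (*)&\s_7^{a,c,d}\\
\diag(\mu,\,c+id)&1&\s_6^{c}:\ d=1,\ c\geq0&\s_8^{c,d}\\
\diag(a,c)&0&\s_9^{c}:\ a=1,\ |c|\leq1&\s_{11}^{a,c}:\ a\leq c\\
\diag(\mu,c)&1&\s_{10}^{c}:\ c\in\{0,1\}&\s_{12}^{c}\\
T(a+ib)&0&\s_{13}^{a}:\ b=1,\ a\geq0&\s_{14}^{a,b}\\
T(a)&0&\s_{15}:\ a=1;\quad\s_{16}^0:\ a=0&\s_{17}^{a}\\
T(\mu)&2&\s_{16}^1&\s_{18}
\end{array}
\]
\end{corollary}

\begin{proof}
A quaternionic block with eigenvalue $\lambda$ contributes four blocks of the same size to the complex Jordan form of the real matrix $B$, two for $\lambda$ and two for $\bar\lambda$. So the real conjugacy class of $B$ is equivalent to its quaternionic Jordan form, up to the order of the blocks. The rows list these forms together with the possible values of $\kappa$.

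By Theorem \ref{thm:general}, it remains to normalize the scale $t$, which sends $\mu$ to $t\mu$ and an eigenvalue $a+ib$ to $ta+i|t|b$. If $\mu\neq0$, requiring $\mu=1$ fixes $t$. If $\mu=0$ and some eigenvalue is not real, we make the least positive imaginary part equal to $1$. This leaves $t=\pm1$, a simultaneous change of sign of the real parts, which the inequalities in the table remove. If $\mu=0$ and the eigenvalues are real and not all zero, we make one of largest absolute value equal to $1$. Finally, if $\mu$ and all the eigenvalues vanish, scaling has no effect, and we get $\s_{10}^0$, $\s_{16}^0$, $\s_{16}^1$ and the abelian algebra.
\end{proof}

\begin{remark}
Taking $t=-1$ gives $\s_1^{a,c,d}\cong\s_1^{-a,-c,d}$ and $\s_5^{a,c}\cong\s_5^{-a,-c}$. The parameter ranges for these two families in the arXiv version of \cite[Theorem 5.1]{AB2} therefore contain repetitions, which condition $(*)$ removes. The other ranges agree with those given there.
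\end{remark}

\end{document}
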